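# Black-to-white hole bounces beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spherical symmetry, the surface of a collapsing star cannot bounce in a trapped region, and a trapped region around a regular centre has an inner horizon. We prove versions of both statements without any symmetry, smallness assumption, field equation or energy condition. First, suppose that the surface of a star contracts and later expands, and that it exists for a light-crossing time before and after. Then it has a closed section on which all its points bounce together. This section is nowhere trapped and obeys $R\ge 2Gm_H$, where $m_H$ is the Hawking mass. Second, a caustic-free past light cone that contains a trapped surface and reaches an untrapped one carries two disjoint marginal surfaces, one of outer and one of inner type. When trapped surfaces form during a collapse, outer and inner marginal surfaces belong to one connected family. Two counterexamples, obtained from spherical models by arbitrarily small deformations, show that the light-crossing condition and the untrapped outer surface cannot be dispensed with.

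## 1 Introduction

Under the classical energy conditions, a star that becomes trapped leaves behind an incomplete spacetime. One proposed effect of quantum gravity is to reverse the collapse, so that the black hole turns into a white hole [2]. The equations governing such a process are unknown, which gives particular value to constraints that follow from geometry alone.

A constraint of this kind was obtained by Ben Achour, Brahma, Mukohyama and Uzan [1], extending Ref. [3]. They glued two spherically symmetric geometries along the surface of a star and showed that its radius at the bounce satisfies $R\ge 2Gm$, where $m$ is the Misner–Sharp mass. The bounce therefore takes place in an untrapped region or on a trapping horizon, which led them to stress the need for an inner horizon. Later work constructed general exteriors [4], classified bounces in static exteriors [5], and proved that the null convergence condition fails when a trapped region closes or an anti-trapped one opens [6]. All these results assume spherical symmetry.

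That assumption does much of the work. It makes the bounce a zero of $\dot R(\tau)$ and the inner horizon a zero of $1-2Gm/r$, so that both exist by the intermediate value theorem. In a generic star, different parts of the surface turn around at different times. The bounce and the horizon are then solutions of nonlinear elliptic equations, and their existence is in question.

The standard existence theorems use barriers in the opposite order to the one needed here.

- They give a maximal slice between an *earlier expanding* and a *later contracting* slice [7, 8]. This is a recollapse.
- They give a marginally outer trapped surface (MOTS) *outside* a trapped surface, in a space-like slice [9] or, under further conditions, in a null hypersurface [10, 11]. This is an outer horizon.

Non-spherical inner MOTS have been studied in examples and through local bifurcation theory [12]. Min–max methods apply to time-symmetric data [13], but the general MOTS equation is not variational.

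This work treats the reversed order. Theorem 1 constructs the bounce of an arbitrary star and shows that it is nowhere trapped. Theorem 2 constructs an inner horizon on any regular light cone that passes through a trapped surface and reaches an untrapped one. To our knowledge, neither was known without symmetry.

The topological tool is classical: it is Amann's three-solution argument, as applied to non-ordered barriers [14]. That a speed limit can supply the compactness this argument needs was observed for ordinary differential equations by Bereanu and Mawhin [15]. A related causal condition was used by Bartnik together with the strong energy condition [8]. Our contribution is to obtain this compactness in the two geometric problems, from causality on the surface of the star and from a Harnack inequality that is uniform up to the vertex of a light cone.

Section 2 treats the bounce and Section 3 the inner horizon. Section 4 gives examples and counterexamples, and Section 5 discusses the limits of the results. Two lemmas are proved in the appendices.

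## 2 Kinematical constraint for an arbitrary bouncing star

We make three assumptions.

1. The surface of the star sweeps out a smooth time-like hypersurface $\mathcal T$ in $3+1$ dimensions. The interior and exterior geometries induce the same metric $\gamma$ on it. A thin shell is allowed.
2. $\mathcal T$ is foliated by space-like copies $S_t$ of a closed connected surface $S$. For some $t_1<t_2$, the area element is strictly decreasing everywhere on $S_{t_1}$ and strictly increasing everywhere on $S_{t_2}$.
3. For some $t_0<t_1$, every point of $S_{t_0}$ is joined to every point of $S_{t_1}$ by a future time-like curve in $\mathcal T$. The same holds for $S_{t_2}$ and some later leaf $S_{t_3}$.

Assumption 3 says that the surface exists for a light-crossing time on either side of the transition. Nothing is assumed about the sign of the expansion on the other leaves.

### 2.1 Null expansions on the surface of the star

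Transporting the coordinates $x^A$ of $S$ along the normals to the leaves gives
$$\gamma=-N^2dt^2+q_{AB}(t,x)\,dx^Adx^B .$$
A *section* is a graph $t=u(x)$ that is space-like, i.e. $N|Du|_q<1$. Let $\nu$ be its future unit normal within $\mathcal T$. Let $H[u]$ be its mean curvature in $\mathcal T$, which is the logarithmic rate of change of its area element along $\nu$. Since $H$ depends only on $\gamma$, it is the same on both sides of the shell.

Let $n$ be the outward unit normal of $\mathcal T$ on either side, and let $P$ be the trace over the section of the corresponding extrinsic curvature. The null normals $\nu\pm n$ have expansions
$$\theta_\pm=H\pm P,\qquad\text{so that}\qquad \theta_+\theta_-=H^2-P^2. \tag{2.1}$$
A trapped leaf has $H<0$ and an anti-trapped leaf has $H>0$. Assumption 2 therefore holds whenever the surface passes from a trapped leaf to an anti-trapped one.

A minimum of the total area of $S_t$ gives only $\oint NH=0$, which does not control the sign of (2.1). What we need is a section on which $H$ vanishes identically.

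### 2.2 Barriers in reversed order

Let $D$ be the connection of a fixed metric on $S$, and consider an operator
$$F[u]=-a^{AB}(x,u,Du)\,D_AD_Bu+b(x,u,Du),\qquad a^{AB}\ \text{positive definite}. \tag{2.2}$$
Its coefficients are smooth on an open set containing all points $(x,z,0)$ with $z_0\le z\le z_3$. We call $u$ *admissible* if $(x,u,Du)$ stays in this set. We need the following compactness property, for some fixed $0<\alpha<1$.

**(P)** For every smooth family $h_\sigma(x,z)$, $\sigma\in[0,1]$, the pairs $(\sigma,u)$ with $u$ admissible, $z_0\le u\le z_3$ and $F[u]=h_\sigma(x,u)$ form a compact subset of $[0,1]\times C^{2,\alpha}(S)$.

Adding a smooth function of $(x,u)$ to $F$ preserves (P).

At a solution of $F[u]=0$, the linearization $L$ has a real *principal eigenvalue* $\lambda$ with eigenfunction $\varphi>0$, and no eigenvalue has smaller real part [16]. Thus
$$F[u+\epsilon\varphi]=\epsilon\lambda\varphi+O(\epsilon^2). \tag{2.3}$$
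The next lemma is a quasilinear form of the argument of Ref. [14]. Appendix A defines the index it refers to and gives the proof.

**Lemma A.** *Assume (P).*

*(i) Suppose that constants $z'<z''$ in $[z_0,z_3]$ satisfy $F[z']<0<F[z'']$. Then the solutions of $F[u]=0$ with $z'<u<z''$ have total index $1$. In particular, one exists.*

*(ii) Suppose that $z_0<z_1<z_2<z_3$, and that $F[z_0]<0$, $F[z_1]>0$, $F[z_2]<0$, $F[z_3]>0$. Then there is a smooth solution with*
$$z_0<u<z_3,\qquad \max u>z_1,\qquad \min u<z_2,\qquad \lambda\le0 .$$

### 2.3 The bounce section

The operator $-H$ has the form (2.2), and its admissible functions are the space-like graphs. We use the gradient estimate of Gerhardt (Theorem 4.1 of the first paper in Ref. [7]; see also Ref. [8]). It states that a closed space-like graph in a compact slab with $H=h(x,u)$ obeys $N|Du|_q\le1-c$, where $c>0$ depends only on the slab and on a bound for $\|h\|_{C^1}$. The equation is then uniformly elliptic. The Hölder gradient estimate [17, Thm. 13.6] and Schauder theory bound all derivatives of $u$, so (P) holds on $[t_0,t_3]$.

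The chronological relation is open and $S$ is compact. Hence assumption 3 remains true with $t_0+\delta$ and $t_3-\delta$ in place of $t_0$ and $t_3$, for some $\delta>0$. Choose a smooth function $h(t)$ that vanishes on $[t_0+\delta,t_3-\delta]$ and satisfies
$$h(t_0)<\min H[t_0],\qquad h(t_3)>\max H[t_3].$$
Then $F[u]=-H[u]+h(u)$ has signs $-,+,-,+$ at $t_0,t_1,t_2,t_3$. Lemma A(ii) gives a section with
$$H[u]=h(u),\qquad \max u>t_1,\qquad \min u<t_2,\qquad\lambda\le0. \tag{2.4}$$

We now show that this section avoids the region where $h\neq0$. Along a future time-like curve, $t-u(x)$ has positive derivative at each of its zeros, so the curve meets the section at most once. Suppose that $u\le t_0+\delta$ somewhere. Since $S$ is connected and $\max u>t_1$, the section would contain a point of $S_{t_0+\delta}$ and a point of $S_{t_1}$. These two points are joined by a time-like curve, which is a contradiction. In the same way, $u<t_3-\delta$.

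Therefore $h$ vanishes near the section. Equations (2.3) and (2.4) give
$$H[u]=0,\qquad \frac{d}{d\epsilon}H[u+\epsilon\varphi]\Big|_{\epsilon=0}=-\lambda\varphi\ge0 \tag{2.5}$$
at every point. In the local foliation $u+\epsilon\varphi$, every area element is stationary at the same instant and has non-negative second derivative.

For a topological sphere of area $4\pi R^2$, the Hawking mass is defined by
$$2Gm_H=R\Big(1+\frac1{16\pi}\oint\theta_+\theta_-\Big).$$
Inserting (2.5) in (2.1), we obtain our first result.

**Theorem 1.** *Under assumptions 1–3, $\mathcal T$ has a smooth section $\mathcal B$ that meets the slab $t_1<t<t_2$ and satisfies the bounce conditions (2.5). In both the interior and the exterior geometry,*
$$\theta_+\theta_-=-P^2\le0\quad\text{at every point of }\mathcal B. \tag{2.6}$$
*If $S$ is a topological sphere, then on either side*
$$R-2Gm_H=\frac{R}{16\pi}\oint_{\mathcal B}P^2\ \ge\ 0. \tag{2.7}$$

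For a round section of a spherical star, $H=2\dot R/R$. Conditions (2.5) then read $\dot R=0$ and $\ddot R\ge0$, and $m_H$ is the Misner–Sharp mass. Equations (2.6) and (2.7) reduce to the two forms of the kinematical constraint of Ref. [1].

## 3 From the trapped surface to the inner horizon

Without symmetry, the existence of trapped and untrapped surfaces does not by itself produce a marginal one. We look for one on the past light cone of an event $p$, for example an event in the core of the star. The assumptions of this section are independent of those of Section 2.

4. The portion $\mathcal C$ of the past light cone between $p$ and a cross-section $S_{\rm ext}$ is *regular*. This means that the metric is smooth near $\mathcal C$, including $p$, and that the generators neither cross nor reach a conjugate point.
5. $S_{\rm ext}$ has $\theta_+>0$.
6. Some section $S_{\rm tr}$ of $\mathcal C$ is outer trapped, i.e. has $\theta_+<0$.

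A section now means a smooth sphere that cuts each generator once, transversally. Its expansion $\theta_+$ is taken along the future null normal transverse to $\mathcal C$. One section lies *inside* another if it is closer to $p$ along every generator.

### 3.1 Parametrization of the light cone

Label the generators by their direction $x\in S^2$ in a frame at $p$, and let $s$ be the associated affine distance from $p$. Choose a coordinate $z\in(-\infty,z_3]$ that increases towards the past and equals $\ln s$ near $p$. Any two nested sections can be made level sets of such a coordinate. Complete $(z,x^A)$ with a coordinate $v$ that vanishes on $\mathcal C$, and write $q_{AB}$ for the metric of the sections.

The section $z=u(x)$ has tangent vectors $e_A=\partial_A+u_A\partial_z$. Its transverse null normal, normalized by $g(\ell,\partial_z)=e^{2z}$, is
$$\ell^\flat=e^{2z}\,(dz-u_Adx^A+\mu\,dv).$$
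On $\mathcal C$ we have $g^{vv}=g^{vA}=0$, so the null condition gives
$$\mu=-\frac{g^{zz}-2g^{zA}u_A+g^{AB}u_Au_B}{2g^{vz}} .$$
The expansion is
$$\theta_+=-e^{2u}q^{AB}\Big[\partial_A\partial_Bu+(\Gamma^z-u_C\Gamma^C+\mu\Gamma^v)(e_A,e_B)\Big]. \tag{3.1}$$
Since $g_{zz}=g_{zA}=0$ on $\mathcal C$, the symbols $\Gamma^v_{zz}$, $\Gamma^v_{zA}$ and $\Gamma^C_{zz}$ vanish there. The terms of degree three and four in $Du$ are therefore absent, and
$$\theta_+[u]=-a^{AB}D_AD_Bu+c^{AB}u_Au_B+d^Au_A+f. \tag{3.2}$$
Here $a^{AB}=e^{2z}q^{AB}$, all coefficients are smooth functions of $(x,z)$ evaluated at $z=u$, and $D$ is the connection of the round metric $\Omega_{AB}$.

A useful special case is
$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=f(v,r,x),\qquad r=e^z. \tag{3.3}$$
For this metric, $\mu=-(f+|Du|^2)/2r$. Apart from those of the round sphere, the symbols that contribute are
$$\Gamma^v_{AB}=-r\Omega_{AB},\qquad \Gamma^z_{AB}=-f\Omega_{AB},\qquad \Gamma^z_{zz}=1,\qquad \Gamma^C_{zA}=\delta^C_A .$$
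Equation (3.1) becomes
$$\theta_+[u]=f-\Delta u. \tag{3.4}$$

We also need the behaviour of (3.2) at the vertex for a general metric. In normal coordinates $y$ at $p$, the metrics $g^\delta_{\mu\nu}(y)=g_{\mu\nu}(\delta y)$ share the same light cone. They depend smoothly on $\delta$, and $g^0$ is flat. Our normalization of $\ell$ is invariant under this rescaling. The coefficients of (3.2) for $g$ at $z=\ln\delta$ thus equal those for $g^\delta$ at $z=0$. Comparing with (3.4) for $f=1$, we find, uniformly in $x$ as $z\to-\infty$,
$$a^{AB}=\Omega^{AB}+O(e^z),\qquad c^{AB},\,d^A=O(e^z),\qquad f=1+O(e^z). \tag{3.5}$$

### 3.2 Marginal surfaces stay away from the vertex

Every graph in a null hypersurface is space-like, so causality no longer bounds the oscillation of $u$. The decay (3.5) provides a substitute, proved in Appendix B.

**Lemma B.** *There is a constant $C$, depending only on $\mathcal C$ and the coordinate $z$, such that every section with $|\theta_+[u]|\le2$ satisfies*
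$$z_3-\min u\le C\,(1+z_3-\max u). \tag{3.6}$$
*Moreover, $\theta_+$ has property (P) on every bounded interval of $z$.*

Choose $z_1$ such that $|f-1|<1/2$ for $z\le z_1$. By (3.6), there is a number $z_*\le z_1$ such that
$$|\theta_+[u]|\le2\ \ \text{and}\ \ \max u\ge z_1\quad\Longrightarrow\quad u\ge z_* . \tag{3.7}$$
At a maximum of $u$, Eq. (3.2) gives $\theta_+\ge f$. Every section with $\theta_+\le0$ therefore has $\max u>z_1$. It follows from (3.7) and (P) that **the MOTS of $\mathcal C$, i.e. the sections with $\theta_+=0$, form a compact set.**

### 3.3 The outer and inner horizons

The main step is the following claim.

> If a section $S'$ with $\theta_+<0$ lies inside a section $S''$ with $\theta_+\ge0$, then some MOTS lies weakly inside $S''$ and has a point on or inside $S'$.

To prove it, cut the cone at $S''$ and choose $z$ so that $S'=\{z=z_2\}$ and $S''=\{z=z_3\}$. Define $z_1$ and $z_*$ as above, so that $z_1<z_2$, and put $z_0=z_*-1$. Choose two smooth functions of $z$:

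- $h$, with $0\le h\le2$, $h(z_0)=2$ and $h=0$ for $z\ge z_*$;
- $\chi$, with $0\le\chi\le1$, $\chi(z_3)=1$ and $\chi=0$ for $z\le z_2$.

For $0<\epsilon\le1$, the operator
$$F_\epsilon[u]=\theta_+[u]-h(u)+\epsilon\chi(u)$$
has signs $-,+,-,+$ at $z_0,z_1,z_2,z_3$. Lemma A(ii) gives a solution $u_\epsilon$ with $\max u_\epsilon>z_1$ and $\min u_\epsilon<z_2$. It satisfies $|\theta_+[u_\epsilon]|\le2$, so (3.7) gives $u_\epsilon\ge z_*$ and hence $h(u_\epsilon)=0$. By (P), a subsequence converges as $\epsilon\to0$. The limit is a MOTS with $u\le z_3$ and $\min u\le z_2$, which proves the claim.

*The outer horizon.* By the maximum principle, an outer trapped section cannot touch a section with $\theta_+\ge0$ from the inside. In particular, $S_{\rm tr}$ lies strictly inside $S_{\rm ext}$, and Lemma A(i) gives a MOTS between them. The set of MOTS between them is compact, since none can touch either barrier. Let $\Sigma_{\rm out}$ maximize $\int u\,d\Omega$ on this set.

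If $\Sigma_{\rm out}$ had $\lambda<0$, then $u+\epsilon\varphi$ would be outer trapped for small $\epsilon>0$, by (2.3). Lemma A(i) would give a MOTS further out, contradicting maximality. Hence $\lambda\ge0$.

*The inner horizon.* Let $\Sigma_{\rm in}$ minimize $\int u\,d\Omega$ on the compact, non-empty set of MOTS weakly inside $\Sigma_{\rm out}$. No other MOTS lies weakly inside $\Sigma_{\rm in}$. By the claim with $S''=\Sigma_{\rm in}$, no outer trapped section lies inside it either. This has two consequences.

- $\Sigma_{\rm in}$ has $\lambda\le0$, since otherwise $u-\epsilon\varphi$ would be such a section.
- $\Sigma_{\rm in}\neq\Sigma_{\rm out}$, since $S_{\rm tr}$ lies inside $\Sigma_{\rm out}$.

Finally, $u_{\rm out}-u_{\rm in}$ is a non-negative, non-zero solution of a homogeneous linear elliptic equation. By the strong maximum principle it is positive everywhere. This gives our second result.

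**Theorem 2.** *Under assumptions 4–6, the cone $\mathcal C$ carries two disjoint smooth MOTS.*

- *$\Sigma_{\rm out}$ lies between $S_{\rm tr}$ and $S_{\rm ext}$ and has $\lambda\ge0$.*
- *$\Sigma_{\rm in}$ lies strictly inside $\Sigma_{\rm out}$ and has $\lambda\le0$. No outer trapped section and no other MOTS of $\mathcal C$ lies inside it.*

By (2.3), the variation of $\theta_+$ along the future ingoing null vector $-\varphi\,\partial_z$ is $-\lambda\varphi$. The two signs of $\lambda$ are thus Hayward's outer and inner conditions [18], with the degenerate case allowed. Time reversal gives the corresponding pair of white hole horizons on a future light cone.

The theorem also applies around any MOTS with $\lambda>0$ in the interior of a regular cone, with $u\pm\epsilon\varphi$ as the two barriers. *Every strictly stable horizon on a regular cone therefore encloses an inner one*, whatever the geometry further out.

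### 3.4 Tracking the horizons through the collapse

Consider a smooth family of cones $\mathcal C_v$, $0\le v\le1$, each satisfying assumptions 4 and 5. Their vertices may, for instance, follow a worldline in the star. Suppose that $\mathcal C_0$ carries no MOTS and that $\mathcal C_1$ carries an outer trapped section $S_{\rm tr}$. The estimates above are uniform in $v$, so the set $\mathcal K$ of pairs $(v,u)$ describing a MOTS is compact.

Let $v_*>0$ be the least value of $v$ on $\mathcal K$. If a MOTS on $\mathcal C_{v_*}$ had $\lambda\neq0$, one of the sections $u\pm\epsilon\varphi$ would be outer trapped. It would remain so for slightly smaller $v$, and Theorem 2 would give an earlier MOTS. Hence $\lambda=0$.

No MOTS can touch $S_{\rm tr}$ from the outside. The MOTS of $\mathcal C_1$ therefore split into two compact sets: the set $\mathcal O$ of those that enclose $S_{\rm tr}$, and the set $\mathcal I$ of those with a point strictly inside it.

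Suppose that no connected subset of $\mathcal K$ meets both. By the separation lemma for compact metric spaces [19], $\mathcal K$ is then a disjoint union of compact sets $\mathcal K'\supset\mathcal O$ and $\mathcal K''\supset\mathcal I$. By homotopy invariance, the total index of the slice of $\mathcal K'$ at fixed $v$ does not depend on $v$. This index is $1$ at $v=1$ by Lemma A(i), and it is $0$ at $v=0$, where the slice is empty. The contradiction proves the following.

**Corollary 3.** *Every MOTS on the first cone that carries one has $\lambda=0$. Moreover, a connected set of MOTS joins a member of $\mathcal O$ to a member of $\mathcal I$.*

This extends the joint formation of outer and inner horizons, familiar from spherical models [20], to collapse without symmetry. No non-degeneracy condition is needed.

## 4 Concrete realizations

### 4.1 A star whose parts bounce at different times

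A standard quantum-corrected dust trajectory is $R(\tau)=(R_b^3+\frac92GM\tau^2)^{1/3}$ [4]. Give each point of the surface its own bounce time by setting
$$\gamma=-d\tau^2+R^2\big(\tau-\tau_b(x)\big)\,d\Omega^2 ,$$
with $\tau_b$ any smooth function. The locus $\tau=\tau_b(x)$ is time-like wherever $|D\tau_b|>R_b$, so in general it is not even a section.

The leaves contract for $\tau<\min\tau_b$ and expand for $\tau>\max\tau_b$. The integral $\int d\tau/\max_xR$ diverges at both ends, which gives assumption 3. Theorem 1 thus provides a nowhere trapped bounce section, however large the anisotropy and whatever the two geometries joined along $\mathcal T$.

### 4.2 An anisotropic regular geometry with an inner horizon

Ref. [1] uses the Simpson–Visser metric [21] as its exterior. We let both of its parameters depend on advanced time and on the angles, taking (3.3) with
$$f=1-\frac{2GM(v,x)}{r}\,e^{-r_0(v,x)/r},\qquad r_0>0 .$$
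This metric is the flat one plus $(1-f)\,dv^2$. It is smooth at $r=0$, where $1-f$ vanishes to infinite order. The hypersurfaces of constant $v$ are regular past cones, and large spheres have $\theta_+>0$.

On a given cone, Eq. (3.4) shows that the sphere $r=\max_x r_0$ is trapped as soon as
$$e\,\max_x r_0<2G\min_xM. \tag{4.1}$$
Theorem 2 then gives both horizons. If $M$ starts from zero and grows until (4.1) holds, Corollary 3 applies too. For constant $M$ and $r_0=2GM\beta$, condition (4.1) is the condition $\beta<1/e$ of Ref. [1].

The implicit function theorem does not always give this conclusion, even for infinitesimal anisotropy. At the round inner horizon $r_-$, the linearized operator is $L=-\Delta+1-r_0/r_-$. It has a kernel whenever $\beta=ke^{-k}$ with $k=l^2+l+1$ and $l\ge1$.

More generally, assumptions 4–6 are stable under $C^3$-small perturbations of the metric. They hold on any past cone of a central event in a smooth spherical model, provided the cone crosses a trapped sphere and then reaches an untrapped one. An inner horizon persists under all small perturbations of such a model, including rotating ones.

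### 4.3 Two counterexamples

**Assumption 3 cannot be removed.** For $0<\epsilon<1$, take
$$\gamma=e^{2\omega}\left(-dt^2+\cosh^2t\,d\Omega^2\right),\qquad \omega=\epsilon\arctan(Z^0Z^1),$$
where $Z^0=\sinh t$ and $Z^1=\cosh t\cos\vartheta$ are embedding coordinates of de Sitter space. The leaves have
$$H=2e^{-\omega}(\tanh t+\partial_t\omega),\qquad |\partial_t\omega|\le\epsilon\,|\coth2t| .$$
Early leaves therefore contract and late leaves expand. Assumption 3 fails, because the total conformal time is only $\pi$.

The de Sitter boost $X=Z^1\partial_{Z^0}+Z^0\partial_{Z^1}$ satisfies $\mathcal L_X\gamma=2(X\omega)\gamma$, with
$$X\omega=\epsilon\,\frac{(Z^0)^2+(Z^1)^2}{1+(Z^0Z^1)^2}.$$
This is positive except on one circle. The flow of $X$ thus increases the area of every section at the rate $2\oint X\omega>0$, so no section has $H=0$.

Now embed $\mathcal T$ as the hypersurface $w=0$ of the metric $\gamma+dw^2$, so that $P=0$. The surface passes from trapped to anti-trapped. Yet by (2.1), *every* section violates $\theta_+\theta_-\le0$ somewhere and has $R<2Gm_H$.

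**Assumption 5 cannot be removed.** Take (3.3) with
$$f=1-r^2\big(1+\epsilon\,\psi(r)\,Y\big),\qquad Y=\cos\vartheta,\qquad 0<\epsilon<1 .$$
Here $\psi$ is smooth and non-decreasing, with $\psi=0$ for $r\le1/2$ and $0<\psi\le1$ for $r>1/2$. The core is exactly de Sitter, the cones are regular, and large spheres are trapped.

Define
$$Q(z)=\int_{-\infty}^z\psi(e^y)\,e^{2y}dy,\qquad W(x,z)=\tfrac12e^{2z}+\epsilon YQ(z).$$
By (3.4), a MOTS solves $\Delta u=1-\partial_zW$. Following Kazdan and Warner [22], multiply this equation by $DY\cdot Du$ and integrate over the sphere. Since $D_AD_BY=-Y\Omega_{AB}$, the left side integrates to zero. For the two terms on the right, integration by parts gives
$$\int DY\cdot Du=\int Y\,\partial_zW,\qquad \int\partial_zW\;DY\cdot Du=2\int YW-\epsilon\int Q\,|DY|^2 .$$
Equating them, we find
$$\epsilon\int\Big[Q(u)\sin^2\vartheta+\big(Q'(u)-2Q(u)\big)\cos^2\vartheta\Big]d\Omega=0 .$$
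Monotonicity of $\psi$ gives $0\le2Q\le Q'$. Hence $Q(u)=0$, which means that $r\le1/2$ on the whole section. But then $\Delta u=f>0$ everywhere, which is impossible. These cones carry no MOTS, although for $\epsilon=0$ the sphere $r=1$ is an inner horizon.

## 5 Discussion

The two kinematical features on which Ref. [1] bases its picture of a bouncing black hole both survive the loss of symmetry.

- A star whose surface passes from contraction to expansion has a section on which the whole surface bounces. This section is nowhere trapped, and the Misner–Sharp bound becomes a bound on its Hawking mass.
- A regular light cone that crosses a trapped surface and reaches an untrapped one carries an inner horizon as well as an outer one. Anisotropy and rotation cannot remove the inner horizon as long as such a cone exists.

Each statement needs a global hypothesis that the spherical argument does not use. Section 4.3 shows that, without it, an arbitrarily small deformation can destroy the conclusion.

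Some features of the spherical picture are not established here. The section $\mathcal B$ meets the transition slab but need not be contained in it, and $\Sigma_{\rm in}$ may cross the given trapped section. We have not shown that either is unique, nor that $\mathcal B$ lies inside an inner horizon. The degenerate case $\lambda=0$ is not excluded. Theorem 1 allows a thin shell, whereas Theorem 2 requires a smooth metric along the cone, so a shell must first be given a thickness.

The main restriction on Theorem 2 is the absence of caustics, which strong shear can violate. Extending it past caustics is a natural next problem. A second problem is dynamical. The surface $\Sigma_{\rm in}$ is a marginal surface and need not lie on a Cauchy horizon, so deciding whether it triggers mass inflation requires field equations.

## A Proof of Lemma A

For admissible $u\in C^{1,\alpha}(S)$, let $T(u)$ be the unique solution $w$ of
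$$-a^{AB}(x,u,Du)\,D_AD_Bw+w=u-b(x,u,Du).$$
By Schauder theory, $T$ is continuously differentiable into $C^{2,\alpha}$, and hence locally compact as a map into $C^{1,\alpha}$. Its fixed points are the solutions of $F[u]=0$, and they are smooth.

The index in Lemma A is the Leray–Schauder fixed point index of $T$ [23]. It is defined on any open set in which the fixed points form a compact set. It is additive, and it is invariant under homotopies whose total fixed point set is compact.

*A solution with $\lambda>0$ is isolated and has index $+1$.* Write $A=-a^{AB}D_AD_B$, with coefficients evaluated on the solution. Differentiating the definition of $T$ gives $I-T'=(A+1)^{-1}L$. If $\lambda>0$, then $L+\kappa$ is invertible for all $\kappa\ge0$. For large $\kappa$ its zeroth-order coefficient is positive, so the maximum principle shows that every operator on the segment from $L+\kappa$ to $A+1$ is invertible. Thus $I-T'$ is joined to $I$ through invertible compact perturbations of the identity, and the index is $+1$.

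*Barriers.* At a maximum of $u$ we have $F[u]\ge b(x,u,0)$, and at a minimum the reverse inequality holds. A solution therefore cannot have $\max u=z$ if $F[z]>0$, or $\min u=z$ if $F[z]<0$.

*Proof of (i).* Fix $m\in(z',z'')$ and set
$$F_\sigma[u]=F[u]+\sigma\big(u-m-b(x,u,0)\big).$$
On constants, $F_\sigma[z]=(1-\sigma)F[z]+\sigma(z-m)$. Hence $z'$ and $z''$ are strict barriers for all $\sigma\in[0,1]$. By (P), the index of $\{z'<u<z''\}$ does not depend on $\sigma$.

For $\sigma=1$, evaluating the equation at the extrema of a solution gives $\max u\le m\le\min u$. The only solution is $u=m$. Its linearization has zeroth-order coefficient $1$, so $\lambda>0$ and the index is $1$.

*Proof of (ii).* No solution has $\max u=z_1$ or $\min u=z_2$. The solutions in $\{z_0<u<z_3\}$ therefore fall into three disjoint open sets:
$$\{z_0<u<z_1\},\qquad\{z_2<u<z_3\},\qquad\{z_0<u<z_3,\ \max u>z_1,\ \min u<z_2\}.$$
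By (i), the total index is $1$, and so is the index of each of the first two sets. The third set has index $-1$. If all its solutions had $\lambda>0$, they would be finite in number and their indices would have a non-negative sum. Hence it contains a solution with $\lambda\le0$. ∎

## B Proof of Lemma B

*Oscillation bound.* By (3.5), $a^{AB}$ is uniformly elliptic on the whole range $z\le z_3$. By (3.2) and (3.5), there is a constant $\Lambda$ such that $|\theta_+[u]|\le2$ implies
$$|a^{AB}D_AD_Bu|\le\Lambda\big(1+e^u\,a^{AB}u_Au_B\big). \tag{B.1}$$
Define
$$w_\pm=\int_u^{z_3}\exp(\mp\Lambda e^y)\,dy .$$
Because $e^y$ is bounded on $(-\infty,z_3]$, both integrands lie between two positive constants. Both functions $w_\pm$ are therefore comparable to $z_3-u$, *with constants independent of $\min u$*. The chain rule and (B.1) give
$$a^{AB}D_AD_Bw_+\ge-C,\qquad a^{AB}D_AD_Bw_-\le C. \tag{B.2}$$

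We use two estimates for uniformly elliptic operators with bounded measurable coefficients, valid on small concentric discs $B\subset 2B$ [17, Thms. 9.22 and 9.20].

- The weak Harnack inequality: there is $p>0$ such that a non-negative supersolution as in (B.2) obeys $\|w_-\|_{L^p(B)}\le C(1+\inf_Bw_-)$.
- The local maximum principle: for any $p>0$, a non-negative subsolution as in (B.2) obeys $\sup_Bw_+\le C(1+\|w_+\|_{L^p(2B)})$.

Cover $S^2$ by finitely many such discs. An $L^p$ bound on one disc bounds the infimum on every disc that overlaps it. Starting from a disc containing a minimum of $w_-$ and iterating, we obtain
$$\|w_-\|_{L^p(S^2)}\le C(1+\min w_-).$$
Since $w_+\le Cw_-$, the local maximum principle gives $\max w_+\le C(1+\min w_-)$. This is (3.6).

*Gradient bound.* Suppose that sections $u_j$ satisfy $z_0\le u_j\le z_3$ and have uniformly bounded $\theta_+$, while
$$M_j=\max|Du_j|=|Du_j|(x_j)\to\infty .$$
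Set $U_j(y)=u_j\big(\exp_{x_j}(y/M_j)\big)$. On each disc of $\mathbb R^2$, these functions and their gradients are uniformly bounded. They solve equations with uniformly Lipschitz principal coefficients and bounded right-hand sides.

By interior $W^{2,p}$ estimates with $p>2$, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. The limit $U$ is a bounded function on $\mathbb R^2$ with $|DU(0)|=1$, and it satisfies
$$|a^{AB}\partial_A\partial_BU|\le\Lambda e^U a^{AB}U_AU_B .$$

Form $w_\pm$ as before, with $\sup U$ in place of $z_3$. Now (B.2) holds with $C=0$ and without first-order terms, so the two estimates are scale invariant. On the disc of any radius $\rho$ they give
$$\sup_{B_\rho}\,(\sup U-U)\le C\inf_{B_\rho}\,(\sup U-U).$$
The right side tends to zero as $\rho\to\infty$. Hence $U$ is constant, which contradicts $|DU(0)|=1$.

The gradients are therefore bounded. For $\theta_+[u]=h_\sigma(x,u)$, the $W^{2,p}$ and Schauder estimates then bound all derivatives of $u$, which proves (P). Both arguments apply unchanged to a compact smooth family of cones. ∎
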